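\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\AII}{\mathrm{AII}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\hAut}{hAut}

\title[Symmetric spaces among all homogeneous metrics]{Spectrally distinguishing symmetric spaces among all homogeneous metrics}
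\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact irreducible symmetric space of non-group type, simply connected or not, is determined by its Laplace spectrum among all homogeneous metrics on its underlying manifold. To do so we classify these metrics. The list that was expected is incomplete in exactly one case: the Grassmannian of oriented $3$-planes in $\R^8$ is diffeomorphic to $S^7\times G_2/\SO(4)$.

In the group case we prove that, for all large $n$, a bi-invariant metric on $\SO(n)$ or $\Spin(n)$ is spectrally unique among left-invariant metrics.
\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are \emph{isospectral} if their Laplace--Beltrami operators have the same eigenvalues, counted with multiplicity. A metric is \emph{spectrally unique} within a family if every member isospectral to it is isometric to it. Symmetric spaces are natural candidates for this property, and Lauret and Rodr\'iguez \cite{LR1,LR2} asked the following.

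\begin{question}\label{question}
Let $(M,g_0)$ be a non-flat compact irreducible symmetric space. Is $g_0$ spectrally unique among the homogeneous metrics on $M$?
\end{question}

In rank one the answer is yes, by Bettiol, Lauret and Piccione \cite{BLP}. For a compact simple Lie group, Gordon, Schueth and Sutton \cite{GSS} showed that a bi-invariant metric is spectrally isolated among left-invariant metrics. Uniqueness among left-invariant metrics was known only for $\SO(3)$ and $\Sp(n)$; see \cite{La}.

For simply connected spaces of non-group type and rank at least two, Onishchik \cite{On66} found the following transitive subgroups of the isometry group:
\begin{equation}\label{eq:four}
\begin{aligned}
\frac{\SO(2m+2)}{\Ut(m+1)}&=\frac{\SO(2m+1)}{\Ut(m)}\quad(m\geq3),&\qquad
\Gr_2(\R^7)&=\frac{G_2}{\Ut(2)},\\
\frac{\SU(2m+2)}{\Sp(m+1)}&=\frac{\SU(2m+1)}{\Sp(m)}\quad(m\geq2),&
\Gr_3(\R^8)&=\frac{\Spin(7)}{\SO(4)}.
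\end{aligned}
\end{equation}
Real Grassmannians are oriented unless we say otherwise. The main theorem of \cite{LR2}, which includes the results of \cite{LR1}, states that on these four manifolds a symmetric metric is spectrally unique among the metrics invariant under the smaller group. That paper leaves open whether other homogeneous metrics exist, and it does not treat quotients such as the unoriented Grassmannians. Our main result removes both restrictions.

\begin{theorem}\label{thm:main}
Let $(M,g_0)$ be a compact irreducible symmetric space of non-group type, not necessarily simply connected. Every homogeneous metric on $M$ that is isospectral to $g_0$ is isometric to $g_0$.
\end{theorem}

It was expected that \eqref{eq:four} accounts for all non-symmetric homogeneous metrics in rank at least two (see \cite{LR1,LR2} and \cite[Rem.~1.3]{Ke}). This is false, but only once. Minimal presentations are defined in Section~\ref{sec:prelim}; every homogeneous metric is invariant for one of them.

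\begin{theorem}\label{thm:class}
Let $M_0$ be a simply connected compact irreducible symmetric space of non-group type and rank at least two. Up to isomorphism, a minimal presentation $G/H$ homotopy equivalent to $M_0$ is one of the following:
\begin{enumerate}
\item[(i)] the symmetric presentation $\bar G/\bar K$ of $M_0$;
\item[(ii)] the second presentation of $M_0$ in \eqref{eq:four};
\item[(iii)] a product presentation of $S^7\times G_2/\SO(4)$, with $M_0=\Gr_3(\R^8)$.
\end{enumerate}
Moreover, $\Gr_3(\R^8)$ is diffeomorphic to $S^7\times G_2/\SO(4)$.
\end{theorem}

Parts of this classification are classical. Onishchik \cite{On68,On70} treated the complex Grassmannians, most quaternionic ones, and most real Grassmannians of even-dimensional planes. For related results see Tsukada \cite{Ts} and Shchetinin \cite{Sh}. We claim no novelty for the cases covered there, but we give one proof for all cases. It follows Onishchik's method of comparing degrees, which is also used in \cite{To,KZ}.

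We do not settle Question~\ref{question} for spaces of group type. What we can prove is the following.

\begin{theorem}\label{thm:SO}
There is $n_0$ such that, for $n\geq n_0$, a left-invariant metric on $\SO(n)$ or $\Spin(n)$ that is isospectral to a bi-invariant metric is equal to it.
\end{theorem}

The proof starts from Lauret's count of the first multiplicity \cite{La}, which is inconclusive for these groups. We eliminate the remaining possibilities by using products of first eigenfunctions to estimate the second multiplicity.

Theorem~\ref{thm:class} is proved in Sections~\ref{sec:positive} and~\ref{sec:zero}, Theorem~\ref{thm:main} in Section~\ref{sec:spectral}, and Theorem~\ref{thm:SO} in Section~\ref{sec:SO}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The spectrum}
Let $g$ be a $G$-invariant metric on $G/H$, with $G$ compact, and let $X_i$ be a $g$-orthonormal basis of an invariant complement of $\mathfrak h$. The spectrum of $g$ consists of the eigenvalues of
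\[
\Delta=-\textstyle\sum_i\pi(X_i)^2\quad\text{on }V_\pi^H,\qquad \pi\in\widehat G,
\]
each repeated $\dim V_\pi$ times \cite[\S2]{LR1}. Isospectral metrics have the same volume.

\subsection{Presentations and degrees}
A \emph{presentation} of a closed simply connected manifold is an identification $M=G/H$, where $G=G_1\times\dots\times G_s$ is a product of simply connected compact simple groups. Then $H$ is connected and $\pi_2(M)=\pi_1(H)$. We often name groups only up to local isomorphism. Let $H_i$ be the projection of $H$ to $G_i$, and set $B_i=G_i/H_i$. The presentation is \emph{minimal} if $H_i\neq G_i$ for all $i$, that is, if no proper subproduct of $G$ is transitive. The semisimple part of a compact connected transitive group on $M$ is transitive \cite{Mo}, so every homogeneous metric on $M$ is invariant for a minimal presentation.

The multiset $D(G)$ of \emph{degrees} contains $d$ with multiplicity $\dim\pi_{2d-1}(G)\otimes\Q$. A circle has degree $1$, and the simple groups have the following degrees:
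\begin{gather*}
A_n: 2,3,\dots,n+1;\qquad B_n,C_n: 2,4,\dots,2n;\qquad D_n: 2,4,\dots,2n-2,\ n;\\
G_2: 2,6;\qquad F_4: 2,6,8,12;\qquad E_6: 2,5,6,8,9,12;\\
E_7: 2,6,8,10,12,14,18;\qquad E_8: 2,8,12,14,18,20,24,30.
\end{gather*}
The largest degree of a simple group is its Coxeter number $h(G)$.

Let $O(M)$ and $E(M)$ contain $d$ with multiplicity $\dim\pi_{2d-1}(M)\otimes\Q$ and $\dim\pi_{2d}(M)\otimes\Q$ respectively, and set $h(M)=\max O(M)$. These homotopy invariants record the cokernel and the kernel of $\pi_*(H)\otimes\Q\to\pi_*(G)\otimes\Q$. Thus $O(M)\subset D(G)$, $E(M)\subset D(H)$, and
\begin{equation}\label{eq:degrees}
D(G)-O(M)=D(H)-E(M).
\end{equation}
In particular, the homotopy type of $M$ determines $\rk G-\rk H$, the dimension of the center of $H$, and the difference between the numbers of simple factors of $H$ and $G$. The surjection from $\pi_{2d-1}(G)\otimes\Q$ onto $\bigoplus_i\pi_{2d-1}(B_i)\otimes\Q$ factors through $M$, so
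\begin{equation}\label{eq:sum}
O(B_1)+\dots+O(B_s)\subset O(M).
\end{equation}

\begin{lemma}[Onishchik; see {\cite[\S4]{To}}]\label{lem:top}
If $G$ is simple and $H$ is a proper connected subgroup, then $h(G/H)=h(G)$ unless $G/H$ is
\[
\frac{\SU(2k)}{\Sp(k)},\quad \frac{\Spin(2k)}{\Spin(2k-1)},\quad \frac{\Spin(7)}{G_2},\quad\frac{\Spin(8)}{G_2}\quad\text{or}\quad\frac{E_6}{F_4}.
\]
In these five cases $E(G/H)=\emptyset$.
\end{lemma}

\subsection{Real Grassmannians}
We use Cartan's labels, and refer to \cite{MT} for the cohomology of the classical symmetric spaces. Cohomology is real unless indicated.

Consider $\Gr_p(\R^{p+q})$ with $p,q\geq3$, and set $k=\lfloor p/2\rfloor$, $l=\lfloor q/2\rfloor$. This manifold has $\pi_2=\Z_2$, and it is spin if and only if $p+q$ is even. The Pontryagin classes of the tautological bundles generate a subring $A\cong H^*(\Gr_k(\Hy^{k+l}))$, whose top degree is spanned by $p_1^{kl}$. The whole cohomology ring is as follows.
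\begin{itemize}
\item For $p,q$ odd, it is $A\otimes\Lambda(x)$ with $\deg x=p+q-1$.
\item For $p$ even and $q$ odd, it is $A\oplus eA$, where the Euler class $e$ satisfies $e^2=p_k$.
\item For $p,q$ even, it is $A\oplus eA\oplus\bar eA$, with $e^2=p_k$, $\bar e^2=\bar p_l$ and $e\bar e=0$.
\end{itemize}
A class $u\in H^4(M)$ is called \emph{full} if $\dim M=4j$ and $u^j\neq0$.

In the next two sections, $M_0$ is as in Theorem~\ref{thm:class} and $M=G/H$ is a minimal presentation homotopy equivalent to it.

\section{The case of positive Euler characteristic}\label{sec:positive}

Here $H$ has maximal rank, so $M=B_1\times\dots\times B_s$. The group $\pi_2(M_0)$ is $\Z$ if $M_0$ is Hermitian, $0$ if it is a quaternionic Grassmannian, and $\Z_2$ otherwise.

\begin{lemma}\label{lem:list}
Let $L$ be simple, and let $X=L/J$ with $J$ of maximal rank and $\pi_2(X)=\Z_2$. Then one of the following holds:
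\begin{enumerate}
\item[(a)] $L/J$ is a symmetric presentation of $\Gr_p(\R^{p+q})$ with $p,q\geq3$, or of $\mathrm G$, $\mathrm{FI}$, $\mathrm{EII}$, $\mathrm{EV}$, $\mathrm{EVI}$, $\mathrm{EVIII}$ or $\mathrm{EIX}$;
\item[(b)] $X=\SO(2a+2b+1)/(\SO(2a)\times\SO(2b))$ with $a,b\geq2$;
\item[(c)] $L=F_4$, $J$ is not simple, and $\dim X>28$.
\end{enumerate}
One has $h(X)-2\in O(X)$ if and only if $L$ is classical. In case \textup{(b)}, $X$ is spin and has a non-zero class in $H^4$ that is not full.
\end{lemma}

\begin{proof}
The group $J$ is semisimple, and we use the Borel--de Siebenthal classification \cite{BS}. In $\SU(n)$ and $\Sp(n)$ all such subgroups are simply connected. In $\SO(N)$, a product of $j$ orthogonal blocks of size at least $3$ gives $\pi_2=\Z_2^{j-1}$. In $E_n$, the roots of $J$ are those in a sublattice of index two of the root lattice, so $J$ is the centralizer of an involution. In $G_2$ only $\SO(4)$ occurs. In $F_4$ the possibilities are $C_3A_1$, $B_2A_1^2$, $A_3A_1$ and $A_1^4$.

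The number $h(L)-2$ is not a degree of $L$ when $L$ is exceptional. In the classical cases it is a degree of $L$ and not of $J$. In case (b), $TX=E\otimes F\oplus E\oplus F$ for the tautological bundles $E,F$, and $w_2(E)=w_2(F)$, so $X$ is spin. The class $p_1(E)\neq0$ is pulled back from a Grassmannian of smaller dimension, so it is not full.
\end{proof}

\begin{lemma}\label{lem:simple}
The group $G$ is simple. If $M_0=\Gr_p(\R^{p+q})$ with $p,q\geq4$ even, then every non-zero class in $H^4(M_0)$ is full.
\end{lemma}

\begin{proof}
The second claim is clear if $p,q\neq4$. If $p=4$, then $H^4$ is spanned by $p_1$, by $e$, and by $\bar e$ when $q=4$. By Schubert calculus, each $p_1^{2l-2i}p_2^i$ is a positive multiple of $p_1^{2l}$. So the top power of $\alpha p_1+\beta e+\gamma\bar e$ is a sum of even monomials in $\alpha,\beta,\gamma$ with positive coefficients, and the pure powers occur. The same expansion shows that, for $p=4$ and $q$ odd, $\alpha p_1+\beta e$ is full whenever $\beta\neq0$.

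Suppose that $M=M_1\times M_2$ with factors of positive dimension. This is impossible if $M_0$ is Hermitian, since then $b_2=1$ and the K\"ahler class has non-zero top power. Otherwise $b_2=0$, so $H^4(M)$ is spanned by classes that are not full. This excludes the Grassmannians just considered. It also excludes the quaternionic Grassmannians and the quaternion-K\"ahler spaces G, FI, EII, EVI and EIX, where $H^4$ is spanned by a full class \cite{Kr}.

Let $p=2k\geq6$ and let $q$ be odd. Then $b_4=1$, so we may assume that $p_1\in H^4(M_1)$. The top class $y$ of $M_2$ satisfies $y^2=0$ and $yp_1^{kl}\neq0$. Write $y=a+be$ with $a,b\in A$. The second condition makes $b$ a non-zero constant. The first then gives $a=0$ and $p_k=0$, which is false.

For EV and EVIII we have $b_4=0$, so every $H_i$ is simple. By Lemma~\ref{lem:list}, the factor $B_i$ with $\pi_2=\Z_2$ is EV or EVIII. The only possibility allowed by dimensions is that EV is a factor of EVIII. But $10\in O(\mathrm{EV})$ is not a degree of $E_8$.
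\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class} when $\chi(M_0)>0$]
By Lemmas~\ref{lem:simple} and~\ref{lem:top}, $G$ is simple and $h(G)=h(\bar G)=:h$. Moreover $H$ and $\bar K$ have the same number of simple factors.

\emph{The case $\pi_2=0$.} By \cite{BS}, the simply connected subgroups of maximal rank are $\prod\Sp(n_j)\subset\Sp(n)$, $\Spin(2n)\subset\Spin(2n+1)$, $\SU(3)\subset G_2$, and $\Spin(8),\Spin(9)\subset F_4$. As $H$ has two simple factors, $G/H$ is a quaternionic Grassmannian. It is determined by $h$ and its dimension.

\emph{The case $\pi_2=\Z_2$.} Lemma~\ref{lem:list} applies to both presentations, so $G$ is exceptional if and only if $\bar G$ is. In that event $G=\bar G$, since $9\in O(\mathrm{EII})$ separates $E_6$ from $F_4$, and the dimension determines $H$. Now let $M_0=\Gr_p(\R^{p+q})$. In case (b), $M_0$ would be spin, so $p$ and $q$ would be even, contradicting Lemma~\ref{lem:simple}. Hence $G/H$ is a real Grassmannian. The spin condition and $h$ determine $p+q$, and the dimension determines $pq$.

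\emph{The Hermitian case.} The center of $H$ has dimension one. The K\"ahler class is pulled back from $G/H'$, where $H'$ is the centralizer of this circle. Its top power is non-zero, so $H=H'$. Thus $G/H$ is the flag manifold attached to one node of the Dynkin diagram.

If $M_0$ is a complex Grassmannian, then $h-1\in O(M)$. So $G=\SU(h)$, and the dimension determines $H$. Otherwise $h=2m$ is even and $H$ has one simple factor, so the node is an end node. For classical $G$ this gives
\[
\C P^{2m-1},\quad \Gr_2(\R^{2m+1}),\quad \Gr_2(\R^{2m+2}),\quad \frac{\Sp(m)}{\Ut(m)},\quad \frac{\SO(2m+2)}{\Ut(m+1)}=\frac{\SO(2m+1)}{\Ut(m)}.
\]
Their complex dimensions are $2m-1$, $2m-1$, $2m$, $\binom{m+1}2$ and $\binom{m+1}2$. For exceptional $G$ the complex dimensions are
\[
G_2:5,5;\quad F_4:15,15;\quad E_6:16,21;\quad E_7:27,33,42;\quad E_8:57,78,92.
\]
Apart from the standard isomorphisms for $m\leq3$, only four coincidences of $h$ and dimension involve $M_0$.
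\begin{itemize}
\item The spaces $\C P^{2m-1}$ and $\Gr_2(\R^{2m+1})$ have different integral cohomology rings.
\item For $m\geq3$, $\pi_3$ is $\Z_2$ for $\Sp(m)/\Ut(m)$ and $0$ for $\SO(2m+2)/\Ut(m+1)$.
\item One of the two spaces $G_2/\Ut(2)$ is $\Gr_2(\R^7)$, and the other has $\pi_3=\Z_3$.
\item The $E_6$-space of dimension $21$ has $9\in O$, unlike the classical spaces of that dimension with $h=12$.
\end{itemize}
So only (i) and (ii) remain.
\end{proof}

\section{The case of zero Euler characteristic}\label{sec:zero}

Now $\pi_2(M)$ is finite, so $H$ and all the $H_i$ are semisimple.

\subsection{Presentations of AI, AII, EI and EIV}
Write $\AI_n=\SU(n)/\SO(n)$ and $\AII_n=\SU(2n)/\Sp(n)$. The space $\AI_4=\Gr_3(\R^6)$ is left to the next subsection. The invariants are:
\[
\begin{array}{l|c|c|c}
M_0&O&E&\pi_2\\\hline
\AI_n,\ n\text{ odd}&3,5,\dots,n&\emptyset&\Z_2\\
\AI_n,\ n\geq6\text{ even}&3,5,\dots,n-1,\ n&n/2&\Z_2\\
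\AII_n&3,5,\dots,2n-1&\emptyset&0\\
\mathrm{EI}&5,9,12&4&\Z_2\\
\mathrm{EIV}&5,9&\emptyset&0
\end{array}
\]
Call $B_i$ \emph{odd} if all elements of $O(B_i)$ are odd.

\begin{lemma}\label{lem:odd}
If $B_i$ is odd, then $H_i$ is simple and $E(B_i)=\emptyset$. Moreover $B_i$ is an odd-dimensional sphere, $E_6/F_4$, $\AI_{2k+1}$, or $\AII_k$ in one of its two presentations.
\end{lemma}

\begin{proof}
This is clear for the exceptions in Lemma~\ref{lem:top}. Otherwise $h(G_i)$ is odd, so $G_i=\SU(2k+1)$, and $2k$ is a degree of a simple factor of $H_i$. That factor acts non-trivially on $\C^{2k+1}$. Hence it is $\SU(2k)$, $\Sp(k)$, $\SO(2k+1)$, or $G_2$ with $k=3$. Its centralizer is abelian, so it equals $H_i$. The last case is excluded because it has $4\in O(B_i)$.
\end{proof}

By the table, $\pi_3(H)\otimes\Q\to\pi_3(G)\otimes\Q$ is an isomorphism. If $B_i$ is odd, exactly one simple factor of $H$ projects non-trivially to $G_i$, and by this isomorphism different odd $B_i$ correspond to different factors. So if all $B_i$ are odd, then $M=\prod B_i$. By \eqref{eq:sum} this is the situation for $\AI_n$ with $n$ odd, for $\AII_n$, and for EIV.

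In the two other cases $E(M)\neq\emptyset$, so exactly one factor, say $B_1$, is not odd. The remaining simple factor $S$ of $H$ lies in $G_1$. The fiber of $M\to\prod_{i>1}B_i$ is finitely covered by $F=G_1/S$. Hence $E(F)=E(M)$, and the only even element of $O(F)$ is $h=h(M)$. By Lemma~\ref{lem:top}, $h(G_1)=h$. Every other even degree of $G_1$ is a degree of $S$.

Suppose first that $G_1$ is classical, so that $h(S)\geq h-2$. The defining representation of $G_1$ has dimension at most $h+2$. So, up to an automorphism of $G_1$, $S$ is a standard $\SU(j)$, $\Sp(j)$, $\SO(h\pm1)$ or $\SO(h)$, or else $h\leq8$ and $S$ is $G_2$ or the spinor $\Spin(7)$. All of these except $\SO(h)$ have $E(F)=\emptyset$. Hence $E(F)=\{h/2\}$, $M_0=\AI_h$, and
\begin{equation}\label{eq:F}
F=\AI_h,\quad S^h\quad\text{or}\quad\SO(h+2)/\SO(h).
\end{equation}
If $G_1=G_2$, then $E(F)=\{3\}$, so $S=\SU(3)$ and again $F=S^h$. In all these cases the centralizer of $S$ in $G_1$ is abelian, so $M=F\times\prod_{i>1}B_i$.

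If $G_1=E_8$, then $S$ would have degree $24$, which is impossible. If $G_1=E_7$, then $S$ has degree $14$, so it is $B_7$ or $C_7$. This gives $4\in E(F)=\{9\}$, which is false. If $G_1$ is $F_4$ or $E_6$, then $S$ has the degrees $6$ and $8$, and $E(F)$ is $\{4\}$ or $\{6\}$. So $S$ is $B_4$, $C_4$ or $D_5$, and $M_0=\mathrm{EI}$.

We can now treat each space.

\emph{The space \textup{EI}.} The odd factors have $O\subset\{5,9\}$, so they are $8$-connected and $\pi_2(F)=\Z_2$. By Dynkin's tables \cite{Dy}, the subgroups of types $B_4$ and $D_5$ in $F_4$ and $E_6$ are simply connected, and the only subgroup of type $C_4$ is the symmetric one in $E_6$. So $F=\mathrm{EI}$, and $M=F$ by dimension.

\emph{The space \textup{EIV}.} Here $M$ is $E_6/F_4$ or $S^9\times S^{17}$. The product is excluded because $Sq^8\neq0$ on $H^9(E_6/F_4;\F_2)$ \cite{Ar}.

\emph{The space $\AII_n$.} Since $\pi_2=0$, the factor with $3\in O$ is some $\AII_k$ with $k\geq2$. Suppose that $k<n$. The factor with $2k+1\in O$ is then $S^{4k+1}$, or $E_6/F_4$ with $k=2$. So some map $S^{4k+1}\to M$ is non-zero on $H^{4k+1}(\,\cdot\,;\F_p)$ for every prime $p$.

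The generators $x_d\in H^{2d-1}(\AII_n;\F_p)$, $d$ odd, pull back to generators of the cohomology of $\SU(2n)$, where $P^1x_d=(d-1)x_{d+p-1}$ modulo decomposables. Choose $p$ dividing $2k-1$, and set $d=2k+2-p\geq3$. Then $d-1\equiv2\pmod p$, so $H^{4k+1}$ is spanned by $P^1x_d$ and decomposables. All these classes vanish on the sphere, a contradiction. So $k=n$, and we are in case (i) or (ii).

\emph{The space $\AI_n$.} Since $\pi_2=\Z_2$, one factor is some $\AI_k$. Suppose that $k<n$; then $k$ is odd. The mod $2$ Poincar\'e polynomial of $\AI_n$ is $\prod_{j=2}^n(1+t^j)$, so another factor has a class of degree $k+1$. By \eqref{eq:sum} the other odd factors are $(2k+2)$-connected, and the last two spaces in \eqref{eq:F} are $(n-1)$-connected. Hence $k=n-1$, and $M=\AI_{n-1}\times S^n$ by dimension. But $\AI_j$ is spin exactly when $j$ is even, a contradiction. So $k=n$, and we are in case (i).

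\subsection{Presentations of odd Grassmannians}
Let $M_0=\Gr_{2k+1}(\R^{2m+2})$ with $m=k+l$ and $1\leq k\leq l$. Then
\[
E(M)=\{2,4,\dots,2k\},\qquad O(M)=\{2l+2,2l+4,\dots,2m\}+\{m+1\}.
\]
So $\rk H=\rk G-1$, and $H$ has $s+1$ simple factors. The manifold $M$ is spin, and $\pi_3(M)=0$ if $m\geq3$. A generator $u$ of $H^4(M)$ satisfies
\begin{equation}\label{eq:height}
u^{kl}\neq0,\qquad \dim M=4kl+2m+1 .
\end{equation}

\begin{lemma}
If $G$ is not simple, then case \textup{(iii)} holds.
\end{lemma}

\begin{proof}
Suppose that $H\neq\prod H_i$. Comparing ranks, all $H_i$ have maximal rank, and $H$ is obtained from $\prod H_i$ by replacing two factors of type $A_1$, say in $H_1$ and $H_2$, by their diagonal. Since $H_1$ and $H_2$ are proper subgroups of maximal rank, neither is simple. So the two $A_1$ factors define non-zero classes $c_i\in H^4(B_i)$.

The map $M\to\prod B_i$ is a rational $S^3$-bundle with Euler class $c_1-c_2$. Thus $u$ is pulled back from both $B_1$ and $B_2$. By \eqref{eq:height}, $8kl+3\leq4kl+2m+1$. This is false, as $2kl\geq m$.

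Hence $M=X\times Y$, where $Y$ is the factor of corank one and $\chi(X)>0$. We have $H^*(X)\otimes H^{\rm even}(Y)=A$, and $u^{kl}$ spans the top degree of $A$. It follows that $H^*(X)=A$, that $X$ is a single $B_i$, and that $Y$ is a rational $S^{2m+1}$.

Homogeneous spaces whose rational cohomology has one generator are classified; see \cite[Thm.~A]{KZ}. The odd-dimensional ones are the spheres, the unit tangent bundles $T^1S^{2j}$, the non-spin manifold $\SU(3)/\SO(3)$, and four spaces of dimension $7$ or $11$ with $\pi_3\neq0$. Therefore $Y$ is a sphere or $T^1S^{2j}$, and $\pi_2(X)=\Z_2$.

If $k\geq2$, then $X$ is one of the classical spaces of Lemma~\ref{lem:list}. It is spin and $u$ is full, so $X=\Gr_{2a}(\R^{2a+2b})$ with $2\leq a\leq b$. Then $E(X)$ contains $\{2,4,\dots,2a-2\}+\{a\}$, which has an odd or a repeated element. This contradicts $E(X)=E(M)$.

So $k=1$, and $X$ is a rational quaternionic projective space with $\pi_2=\Z_2$. By the same classification, $X=G_2/\SO(4)$. Thus $m=3$, and $Y=S^7$ because $\pi_3(T^1S^4)\neq0$.
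\end{proof}

Now let $G$ be simple. Then $h(G)=2m$ by Lemma~\ref{lem:top}, $m+1\in D(G)$, and $H$ has two simple factors.

If $G=\SU(2m)$ with $m\geq3$, then $2m-1\in D(H)$ forces $H=\SU(2m-1)$, which is simple. The only exceptional group with $m+1\in D(G)$ is $E_7$. There $k=1$, and $H$ would have a factor of rank at most $5$ with degree $14$, which is impossible. So $G$ is $\Spin(2m+2)$, or else $m$ is odd and $G$ is $\Spin(2m+1)$ or $\Sp(m)$. By \eqref{eq:degrees}, all degrees of $H$ are even. We decompose the defining representation of $G$ under $H$, and call an irreducible summand \emph{mixed} if both factors act on it non-trivially.

\emph{The group $G=\Sp(m)$.} If no summand is mixed, each factor acts on a space of quaternionic dimension at most its rank plus one. It is then $\Sp(j)$ on $\Hy^j$ or $\SU(2)$ on $\Hy^2$. So $H$ is simply connected, contradicting $\pi_2=\Z_2$.

The only mixed summand of dimension at most $\rk H+1$ is $\Hy\otimes\R^3$, for $H=\Sp(1)\times\SO(3)\subset\Sp(3)$. Its weights are $\pm x$ and $\pm x\pm y$. In $H^*(M)$ their power sums vanish:
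\[
3x^2+2y^2=0,\qquad 3x^4+12x^2y^2+2y^4=0.
\]
Hence $u^2=0$, contradicting \eqref{eq:height}.

\emph{The group $G=\Spin(N)$.} Here $N-2\rk H$ is $2$ or $3$. Suppose that no summand is mixed. The \emph{excess} of a representation is its real dimension minus twice the rank. For a simple group with even degrees, the representations with no trivial summand and excess at most $3$ are:
\begin{itemize}
\item the standard representation of $\SO(j)$, of excess $0$ or $1$;
\item $\SU(2)$ on $\R^4$ and $\Spin(7)$ on $\R^8$, of excess $2$;
\item $G_2$ on $\R^7$ and $\SO(3)$ on $\R^5$, of excess $3$.
\end{itemize}
The group $\pi_2(M)$ is the kernel of $\pi_1(H')\to\pi_1(\SO(N))$, where $H'$ is the image of $H$. It is non-zero only if both factors of $H'$ are orthogonal groups. The pair $\SO(2j)\times\SO(3)\subset\SO(2j+5)$ has $j$ even, hence $m=j+2$ even, which was excluded for odd $N$.

So $H'=\SO(a)\times\SO(b)$ is standard. Set $c=N-a-b$ and $\nu=\lfloor a/2\rfloor\lfloor b/2\rfloor$. The class $u=p_1$ satisfies $u^{\nu+1}=0$, so $\nu\geq kl$. If $c\geq1$, then
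\[
\dim M=ab+c(a+b)+\tbinom c2>4\nu+2m+1 .
\]
Indeed, this is checked directly for $N=2m+2$, $c=1,2$, and for $N=2m+1$, $c=1,2,3$, where $c=1$ makes both $a$ and $b$ odd. It contradicts \eqref{eq:height}. So $c=0$, and the dimension gives case (i).

Finally, the mixed summands of dimension at most $2\rk H+3$ are $\R^8$ for $\Sp(1)\Sp(2)$ and $\R^4$ for $\Sp(1)\Sp(1)$. In the first case $N=8$, since $N=9$ has $m$ even, and triality gives case (i). In the second case $N\in\{6,7\}$, and $\pi_2(M)\neq0$ forces $\R^N=\R^4\oplus\R^3$ with non-trivial action on $\R^3$. This is $\Spin(7)/\SO(4)$, which is case (ii). The classification is complete.

\subsection{A product decomposition of $\Gr_3(\R^8)$}
The next result is the last assertion of Theorem~\ref{thm:class}. It is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
Let $X=G_2/\SO(4)$. Then $M_0=\Gr_3(\R^8)$ is diffeomorphic to $S^7\times X$.
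\end{proposition}

\begin{proof}
The manifold $M_0=\Spin(7)/\SO(4)$ is an $X$-bundle over $\Spin(7)/G_2=S^7$, with clutching class $\theta\in\pi_6(G_2)\cong\Z_3$. We first show that $\theta$ vanishes in $\pi_6(\hAut X)$, where $\hAut X$ is the monoid of self-equivalences. As $3\theta=0$, it suffices to extend the localization $X\to X_{(3)}$ over $M_0$. We work at the prime $3$.

Dividing $\SO(4)$ by its long-root $\SU(2)$ gives a map $M_0\to B\SO(3)$. Its restriction to $X$ has homotopy fiber $G_2/\SU(2)=T^1S^6$, which is $3$-locally $S^{11}$. Hence $H^*(X;\F_3)=\F_3[u]/(u^3)$ with $u=p_1$, and $P^1u=\pm u^2$. The Euler class of this spherical fibration is $e=\pm u^3$ modulo $3$.

We lift $M_0\to B\SO(3)$ to $X_{(3)}$ relative to $X$. Since $M_0/X\simeq\Sigma^7X_+$, the relative cohomology lies in degrees $7$, $11$ and $15$. So the only obstruction lies in
\[
H^{15}(M_0,X;\pi_{14}S^{11})=H^{15}(M_0,X;\F_3).
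\]
Changing the lift by $y\in H^{11}(M_0,X)$ changes this obstruction by $P^1y-qy$. Here $q\in H^4(B\SO(3);\F_3)$ is the Wu class of the fibration, which satisfies $P^1e=qe$; see \cite{Th}. Since $P^1u^3=0$, we have $q=0$. The operation $P^1$ maps $H^{11}(M_0,X;\F_3)$ onto $H^{15}(M_0,X;\F_3)$, so the obstruction can be removed.

Let $\bar\theta$ be the image of $\theta$ in $\pi_6$ of the block diffeomorphism group of $X$. By the first part, $\bar\theta$ lies in the image of the smooth structure group $\mathcal S_\partial(X\times D^7)$; see \cite[Chs.~10, 17A]{Wa}. Surgery gives an exact sequence
\[
bP_{16}\longrightarrow\mathcal S_\partial(X\times D^7)\longrightarrow[\Sigma^7X_+,G/O].
\]
The group $bP_{16}$ has order $8128$, and $\pi_7$, $\pi_{11}$ and $\pi_{15}$ of $G/O$ have orders $1$, $1$ and $2$ \cite{KM}. So the middle group is finite of order prime to $3$, and $\bar\theta=0$. The clutching diffeomorphism of $X\times S^6$ therefore extends over $X\times D^7$, and $M_0$ is diffeomorphic to $S^7\times X$.
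\end{proof}

\section{Spectral uniqueness}\label{sec:spectral}

We prove Theorem~\ref{thm:main}. The rank one case is in \cite{BLP}, so we assume that the rank is at least two. Write $(M,g_0)=M_0/\Gamma_0$, where $\Gamma_0$ is a subgroup of $Z=N(\bar K)/\bar K$.

Let $g$ be homogeneous and isospectral to $g_0$. The identity component of its isometry group lifts to the universal cover, where it commutes with the deck transformations. So $(M,g)=(G/H)/\Gamma$, where $G/H$ is a minimal presentation, $g$ is $G$-invariant, and $\Gamma\subset N(H)/H$ is isomorphic to $\Gamma_0$. We go through the three cases of Theorem~\ref{thm:class}.

\subsection{The symmetric presentation}
Here $g$ lifts to a symmetric metric. Since the volumes agree, $g$ and $g_0$ have the same lift. The group $Z$ is the fundamental group of the adjoint symmetric space, which is read off from the restricted root system \cite[Ch.~VII, \S9]{He}. It is cyclic, so that $\Gamma=\Gamma_0$, unless $M_0=\Gr_{2k}(\R^{4k})$.

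In that case $Z=\Z_2^2$ is generated by orientation reversal $\iota$ and orthogonal complementation $\kappa$. The involutions $\kappa$ and $\iota\kappa$ are conjugate under $\mathrm O(4k)$. For $k=2$, all three involutions are conjugate by triality. For $k\geq3$, the first eigenspace of $M_0$ is $S^2_0(\R^{4k})$, on which $\iota=1$ and $\kappa=-1$. So $M_0/\iota$ and $M_0/\kappa$ are not isospectral. This settles case (i).

In case (ii), $N(H)/H$ is $\Ut(1)$ for $\SU(2m+1)/\Sp(m)$, and $\Z_2$ for the other three spaces. It contains $\Gamma_0$ and has at most one subgroup of each finite order. So $\Gamma=\Gamma_0$.

\subsection{The cases $\SO(2m+1)/\Ut(m)$ and $\SU(2m+1)/\Sp(m)$}
We treat all quotients at once. Let $\Lambda$ be a sublattice of finite index in the weight lattice of $G$. Let $Q$ be a real polynomial of degree two whose quadratic part $Q_2$ is positive on the closed Weyl chamber minus the origin. Let $\Sigma(Q)$ contain $Q(\lambda)$ with multiplicity $\dim V_\lambda$, for each dominant $\lambda\in\Lambda$.

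\begin{lemma}\label{lem:gauss}
Suppose that $\Sigma(Q)=\Sigma(Q')\subset\Z$, and that $Q'$ is invariant under translation by the radical of $Q'_2$. Then $Q_2$ and $Q_2'$ have the same rank.
\end{lemma}

\begin{proof}
By taking finite differences, $Q$ is integer-valued on all of $\Lambda$. Fix a large prime $p$. As $\dim V_\lambda$ is a polynomial in $\lambda$, comparison with an integral shows that the classes of $\Lambda/p\Lambda$ are equidistributed for this weight. Therefore
\[
\lim_{T\to\infty}\frac{\sum_{Q(\lambda)\leq T}\dim V_\lambda\,e^{2\pi iQ(\lambda)/p}}{\sum_{Q(\lambda)\leq T}\dim V_\lambda}
=\frac1{|\Lambda/p\Lambda|}\sum_{\lambda\in\Lambda/p\Lambda}e^{2\pi iQ(\lambda)/p}.
\]
The left side depends only on $\Sigma(Q)$. The Gauss sum on the right has modulus $0$ or $p^{-\rk Q_2/2}$, and for $Q'$ it is non-zero.
\end{proof}

Let $K=\SO(2m)$ or $\SU(2m)$ be the intermediate subgroup. Write a highest weight of $G$ as $\lambda=(x_1,y_1,x_2,y_2,\dots)$. By the interlacing rules, $V_\lambda^H$ is a line, contained in the $K$-type $(y_1,y_1,y_2,y_2,\dots)$, padded with a zero if necessary; compare \cite{LR1}. The group $\Gamma$ acts on this line by a character that is additive in $\lambda$. So the spectrum of $g$ has the form $\Sigma(Q)$.

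The Laplacian is $\alpha C_G+\beta C_K$ with $\alpha>0$, where $C$ denotes Casimir operators. In the unitary case one adds a multiple of the square of the generator of $N(H)/H$. With a suitable normalization, $Q_2$ equals
\[
\alpha|x|^2+(\alpha+2\beta)|y|^2\qquad\text{or}\qquad
\alpha|x_0|^2+(\alpha+2\beta)|y_0|^2+\gamma(\bar x-\bar y)^2 .
\]
Here $\bar x$ is the mean of the entries of $x$, $x_0=x-\bar x$, and $\gamma$ is the third parameter of the metric. So $Q_2$ has minimal rank on exactly one ray of metrics, given by $\alpha+2\beta=0$ and $\gamma=0$.

For $g_0$, the eigenvalue is the Casimir eigenvalue of the $\bar G$-type $(x_1,x_1,x_2,x_2,\dots)$. It is integral after scaling and depends only on $x$, respectively $x_0$. So the ray is that of $g_0$. By Lemma~\ref{lem:gauss}, $g$ lies on it, and the volume gives $g=g_0$.

\subsection{The cases $G_2/\Ut(2)$ and $\Spin(7)/\SO(4)$}
If $\Gamma$ is trivial, the assertion is the main theorem of \cite{LR2}. It remains to treat the unoriented Grassmannians $G/N(H)$.

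We use the decomposition $\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$ of \cite{LR2}. Both $\mathfrak h+\mathfrak p_3$ and $\mathfrak h+\mathfrak p_2$ are subalgebras, with groups $K$ and $K'$. On $H$-fixed vectors,
\begin{equation}\label{eq:Delta}
\Delta=r_1^2C_G+(r_2^2-r_1^2)C_{K'}+(r_3^2-r_1^2)C_K,
\end{equation}
where the Casimir operators are non-negative and taken with respect to the Killing form of $\mathfrak g$. We name representations by their dimensions.

\emph{Unoriented planes in $\R^7$.} Here $K=\SU(3)$ and $K'=\SO(4)$. Write
\[
(r_1^2,r_2^2,r_3^2)=(24a_1,12a_2,8a_3).
\]
Then $g_0$ corresponds to $a=(1,1,1)$ \cite{Ke,LR2}. Its first two positive eigenvalues are $14$ and $24$, with multiplicities $27$ and $168$.

The $N(H)$-fixed vectors correspond to the $K'$-types that are trivial on the long-root $\SU(2)$ and have even spin $j$ for the other factor. On such a type $C_{K'}=j(j+1)/12$. The representations $7$ and $14$ have no such type, $27$ has $j=0,2$, and $64$ has $j=2$. The other non-trivial representations of dimension at most $168$ have dimension $77$.

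So the eigenvalue $14$ of $g$ comes from $27$. The only way to obtain the next multiplicity is $168=27+64+77$. Thus $\Delta$ has the eigenvalues $14$ and $24$ on $27$, and the eigenvalue $24$ on $64$.

On $64$ we have $C_G=\frac74$. The fixed line lies in adjoint $K$-types, so $C_K=\frac34$. On the fixed plane of $27$ we have $C_G=\frac76$, $C_K=\frac34P$ and $C_{K'}=\frac12P'$, where $P,P'$ are orthogonal projections of rank one. By \eqref{eq:Delta},
\[
\Delta|_{64}=12a_1+6a_2+6a_3,\qquad
\Delta|_{27}=28a_1-(12a_1-6a_2)P'-(18a_1-6a_3)P.
\]
The traces give $a_1=1$ and $a_2+a_3=2$. Hence
\[
56=\det(28-\Delta|_{27})=36\,a_3(3-a_3)(1-\tr PP').
\]
This also holds for $a_3=1$, so $a_3(3-a_3)=2$. Since $a_2>0$, we get $a=(1,1,1)$.

\emph{Unoriented $3$-planes in $\R^8$.} Here $M=\SO(7)/\SO(4)$, $K=G_2$ and $K'=\SO(3)\times\SO(4)$. Write
\[
(r_1^2,r_2^2,r_3^2)=(40a_1,\tfrac{40}3a_2,10a_3).
\]
Again $g_0$ corresponds to $a=(1,1,1)$. Its first positive eigenvalues are $16$, $28$ and $36$, and the first two have multiplicities $35$ and $300$.

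The non-trivial representations of $\SO(7)$ of dimension at most $300$ are $7$, $21$, $27$, $35$, $77$, $105$, $168$, $182$, $189$ and $294$. Restriction to $G_2$ shows that $7$, $21$ and $77$ have no $H$-fixed vectors. It also shows that $27$, $35=1+7+27$ and $105=14+27+64$ have fixed spaces of dimensions $1$, $2$ and $1$.

So the eigenvalue $16$ of $g$ comes from $35$. The only way to obtain the next multiplicity is $300=27+105+168$, as one sees by first reducing modulo $7$. Thus $\Delta=28$ on $27$ and on $105$, and the second eigenvalue on $35$ is at least $36$. The eigenvalues of the Casimir operators on the fixed spaces are:
\[
\begin{array}{c|ccc}
&C_G&C_K&C_{K'}\\\hline
27&7/5&14/15&0\\
105&9/5&14/15&3/5\\
35&6/5&0,\ 14/15&0,\ 3/5
\end{array}
\]
By \eqref{eq:Delta}, the first two rows give $a_3=3-2a_1$ and $a_2=a_1$. The trace on $35$ is then $24a_1+28$. It is at least $16+36$, so $a_1\geq1$. Equality of volumes gives
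\[
1=a_1^4a_2^3a_3^8=a_1^7(3-2a_1)^8.
\]
The right side is strictly decreasing on $[1,\frac32)$, so $a=(1,1,1)$. This settles case (ii).

\subsection{The case $S^7\times G_2/\SO(4)$}
The space $X=G_2/\SO(4)$ has no trivial isotropy summand, and $\SO(4)$ is self-normalizing. So $(M,g)$ is a Riemannian product $X\times Y$, where $Y$ is $S^7$ or $\R P^7$ with a homogeneous metric. The first positive eigenvalue of $X$ has multiplicity $27$.

Every homogeneous metric on $Y$ is isometric to an $\Sp(2)$-invariant one; see \cite{BLP}. On the representation of highest weight $(p,q)$, its Laplacian is
\[
t(p+2q+pq)+\Delta_{p-q},\qquad t>0.
\]
Here $\Delta_k$ is a left-invariant Laplacian of $\SU(2)$, with coefficients $a\geq b\geq c>0$, acting on the representation of dimension $k+1$. Replacing $a$ by $b$ shows that $\Delta_k\geq2kb+k^2c$. For $k\geq2$ this is at least $4(b+c)$, the least eigenvalue of $\Delta_2$.

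Thus the first positive eigenvalue of $Y$ comes only from $(1,0)$, $(1,1)$ or $(2,0)$. Its multiplicity is $8\epsilon+5\epsilon'+10j$, with $\epsilon,\epsilon'\leq1$ and $j\leq3$, and with $\epsilon=0$ for $\R P^7$.

For the oriented Grassmannian, the first positive eigenvalue of $g_0$ has multiplicity $56$. This would require multiplicity $56$ or $29$ on $Y$, which is impossible modulo $5$. For the unoriented Grassmannian, the multiplicity $35$ must come from $Y$ alone, with $\epsilon'=1$ and $j=3$. Then $Y$ is round, with eigenvalues $0,16,40,\dots$. So $28$ is the first positive eigenvalue of $X$, and it has multiplicity $27$ instead of $300$. Case (iii) does not occur, and Theorem~\ref{thm:main} is proved.

\section{The case $\SO(n)$}\label{sec:SO}

We prove Theorem~\ref{thm:SO}. Throughout, $n$ is large and all implied constants are absolute. Let $V=\R^n$. We scale the bi-invariant metric $g_0$ so that its first positive eigenvalues are
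\[
\lambda_1=n-1\ \text{ with multiplicity }n^2,\qquad \lambda_2=2n-4\ \text{ with multiplicity }\tbinom n2^2.
\]
All later eigenvalues are then at least $2n$. Let $g$ be left-invariant and isospectral to $g_0$, with Laplacian $\Delta=-\sum X_i^2$. If $k(\pi)$ is the multiplicity of $\lambda_2$ in the representation $\pi$, then
\begin{equation}\label{eq:budget}
\textstyle\sum_\pi k(\pi)\dim\pi=\binom n2^2=\frac{n^4}4-\frac{n^3}2+O(n^2).
\end{equation}

\subsection{The first eigenvalue}
The non-trivial representations of dimension at most $n^2$ are $V$, $\Lambda^2$ and $S_0^2$. Counting the multiplicity of $\lambda_1$ modulo $n$ shows that $\lambda_1$ does not occur in $S_0^2$. Let $W\subset V$ and $\Omega\subset\Lambda^2$ be the $\lambda_1$-eigenspaces. Then
\[
(\dim W,\dim\Omega)=(n,0),\quad(\tfrac{n+1}2,1)\quad\text{or}\quad(1,2).
\]
In the first case we argue as in \cite{GSS,La}. Write $\Delta=-\sum a_jY_j^2$ with the $Y_j$ orthonormal for $g_0$. The trace on $V$ shows that the $a_j$ have arithmetic mean $1$, and the volume shows that they have geometric mean $1$. So $g=g_0$. We must exclude the other two cases.

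\subsection{Products of eigenvectors}
Let $x,y$ be real unit vectors in $W$ or $\Omega$. Let $\mu_0,\mu_1,\mu_2$ be the squared norms of the projections of $x\otimes y$ to the eigenspaces of $0,\lambda_1,\lambda_2$. Since $\langle X_ix,x\rangle=0$, the Rayleigh quotient of $x\otimes y$ is $2\lambda_1$. All other eigenvalues are at least $2n$, so
\begin{equation}\label{eq:star}
2n\,\mu_0+(n+1)\mu_1+4\mu_2\geq2 .
\end{equation}
We use the irreducible decompositions
\begin{align*}
V\otimes V&=1\oplus\Lambda^2\oplus S_0^2,&
V\otimes\Lambda^2&=V\oplus\Lambda^3\oplus U,\\
S^2(\Lambda^2)&=1\oplus S_0^2\oplus\Lambda^4\oplus T,&
\Lambda^2(\Lambda^2)&=\Lambda^2\oplus T'.
\end{align*}
Here $\dim\Lambda^3\sim n^3/6$ and $\dim U\sim n^3/3$. Up to $O(n^2)$,
\[
\dim\Lambda^4=\tfrac{n^4}{24}-\tfrac{n^3}4,\qquad \dim T=\tfrac{n^4}{12},\qquad\dim T'=\tfrac{n^4}8-\tfrac{n^3}4.
\]

View $\Lambda^2$ as skew matrices, with $|\omega|^2=-\frac12\tr\omega^2$, and let $w\in V$ and $\omega,\omega'\in\Lambda^2$ be unit vectors. The components of $w\otimes\omega$ in $V$ and $\Lambda^3$ have squared norms
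\begin{equation}\label{eq:norm3}
|\omega w|^2/(n-1)\qquad\text{and}\qquad(1-|\omega w|^2)/3.
\end{equation}
The components of $\omega\otimes\omega'$ in $1$, $S_0^2$ and $\Lambda^2$ have squared norms $O(\tr(\omega^2\omega'^2)/n)$. Its component in $\Lambda^4$ has squared norm
\begin{equation}\label{eq:norm4}
\tfrac16\big(1+\langle\omega,\omega'\rangle^2-\tr(\omega^2\omega'^2)\big).
\end{equation}

For a unit vector $\omega\in\Omega$, the product $\omega\otimes\omega$ has $\mu_0=O(n^{-2})$ and $\mu_1=0$. So $\mu_2\geq\frac12-O(1/n)$. The summands $\Lambda^4$ and $S_0^2$ account for at most $\frac13+O(1/n)$. Hence, in both remaining cases,
\begin{equation}\label{eq:T}
k(T)\geq1 .
\end{equation}

\subsection{The case $\dim\Omega=1$}
Let $w_i$ be an orthonormal basis of $W$, and sum \eqref{eq:star} over all $w_i\otimes w_j$. We have $\sum\mu_0\leq1$ and $\sum\mu_1\leq1$. Therefore
\[
k(\Lambda^2)+k(S_0^2)\geq\textstyle\sum\mu_2\geq n^2/8-O(n).
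\]
These two representations contribute at least $(1-o(1))n^4/16$ to \eqref{eq:budget}.

Next sum \eqref{eq:star} over all $w_i\otimes\omega$. Since $\sum|\omega w_i|^2\leq2$, \eqref{eq:norm3} gives $\sum\mu_1=O(1/n)$, so $\sum\mu_2\geq n/4-O(1)$. Also by \eqref{eq:norm3}, the squared norms of the projections of $w\otimes\omega$ to $\Lambda^3$ and $U$ are bounded, as quadratic forms in $w$, by $\frac13|w|^2$ and $\frac23|w|^2+\frac13|\omega w|^2$. Therefore
\[
\tfrac13k(\Lambda^3)+\tfrac23k(U)\geq\textstyle\sum\mu_2-O(1)\geq n/4-O(1).
\]
These two representations contribute at least $(1-o(1))n^4/8$. Together with \eqref{eq:T}, this contradicts \eqref{eq:budget}, because $\frac1{16}+\frac18+\frac1{12}>\frac14$.

\subsection{The case $\dim\Omega=2$}
We first claim that $\tr\omega^4=O(1/n)$ for every unit vector $\omega\in\Omega$. Set $\eta_i=[X_i,\omega]$, $\alpha=\sum\tr(\eta_i^2\omega^2)$ and $\beta=\sum\tr(\eta_i\omega\eta_i\omega)$. Then $\beta\leq\alpha$ by Cauchy--Schwarz. Pairing $\Delta\omega=\lambda_1\omega$ with $\omega^3$ gives $2\alpha+\beta=\lambda_1\tr\omega^4$.

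In the Hilbert--Schmidt norm, the symmetric matrix $\omega^2$ has energy $2\alpha+2\beta\leq\frac43(2\alpha+\beta)$. Since $\Delta\geq\lambda_2$ on $S_0^2$, we obtain
\[
(2n-4)\big(\tr\omega^4-\tfrac4n\big)\leq\tfrac43(n-1)\tr\omega^4,
\]
and the claim follows.

By the claim, the projections of $\Omega\otimes\Omega$ to $1$, $S_0^2$ and $\Lambda^2$ have squared norm $O(n^{-2})$. By \eqref{eq:norm4}, the projections of $S^2\Omega$ to $\Lambda^4$ and $T$ multiply squared norms by $\frac13+O(1/n)$ and $\frac23+O(1/n)$.

Set $k_1=k(\Lambda^4)$, $k_2=k(T)$ and $k_3=k(T')$. Sum \eqref{eq:star} over the four products of an orthonormal basis of $\Omega$. This gives $\sum\mu_2\geq2-O(1/n)$. Since $\dim S^2\Omega=3$, it follows that
\[
\min(k_1,3)+2k_2+3k_3\geq6 .
\]
On the other hand, \eqref{eq:budget} gives $k_1+2k_2+3k_3\leq6$. With \eqref{eq:T}, this leaves
\[
(k_1,k_2,k_3)=(0,3,0),\quad(2,2,0)\quad\text{or}\quad(1,1,1).
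\]
In each case these three representations already contribute at least $\frac{n^4}4-\frac{n^3}2-O(n^2)$ to \eqref{eq:budget}. Hence $k(\Lambda^3)=k(U)=0$.

Finally, take unit vectors $w\in W$ and $\omega\in\Omega$. By the claim, $|\omega w|^2=O(n^{-1/2})$. By \eqref{eq:norm3}, the product $w\otimes\omega$ has $\mu_0=0$ and $\mu_1+\mu_2=O(n^{-3/2})$. This contradicts \eqref{eq:star}, and Theorem~\ref{thm:SO} is proved.

\end{document}
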